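\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact energy diffusivity of nearly isostatic spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Kubo formula for the energy diffusivity exactly in a three-dimensional random spring network of adjustable coordination, in the limit of many displacement components per particle. Near the rigidity threshold the spectral conductivity follows a scaling function with no free parameter, which vanishes at the onset frequency of the excess modes. Before reaching its plateau, the diffusivity passes through a minimum that scales as the one-sixth power of the excess coordination. At the threshold the harmonic thermal conductivity is finite. At low temperature it equals the quantum of thermal conductance times a geometric constant, independent of the stiffness distribution, and we obtain its dependence on driving frequency in closed form. We also prove an inequality that holds for every unstressed spring network, with no mean-field limit. It shows that if the low-frequency modes of a nearly isostatic network are extended, independent random masses and stiffnesses only rescale frequency, so that the conductivity on the plateau is fixed by the geometry of the contacts.
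\end{abstract}

\maketitle

\section{Introduction}

Above a few kelvin, most of the heat in a glass is carried by vibrations that are neither traveling waves nor localized states \cite{Allen}. Kittel noticed that the data can be described by a transport coefficient that hardly depends on frequency \cite{Kittel}. Packings of soft spheres are a good place to look for the reason. As a packing is decompressed towards the jamming threshold, Point J, its coordination $z$ falls to the isostatic value $z_c$, and the strongly scattered modes reach down to zero frequency \cite{OHern}.

Vitelli, Xu, Wyart, Liu and Nagel computed the energy diffusivity $d(\omega)$ of such packings numerically \cite{Vitelli,Xu}. They found Rayleigh scattering below a frequency $\omega_d$ and a plateau $d_0$ above it. The crossover tracks the onset $\omega^*\sim\Delta z=z-z_c$ of the excess modes that form the boson peak. They estimated $d_0$ by neglecting correlations within the modes, explained the scaling of $\omega_d$ by assuming that $d(\omega)$ is smooth there, and argued that the harmonic thermal conductivity at Point J is finite.

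In this article we obtain two kinds of exact results. The first is a solution of the transport problem, including vertex corrections, in a three-dimensional random network with an isostatic point. It gives the whole crossover function, a minimum of the diffusivity at $\omega_d/\omega^*\to1$, the height of the plateau, and the DC and AC thermal conductivity at the threshold. The second applies to arbitrary networks, including the contact networks of packings. It bounds the effect of random masses and stiffnesses on the conductivity by a quantity that vanishes at Point J when the modes are extended.

Section \ref{back} reviews earlier theory. In Sec.~\ref{meth} we set up the Kubo formula, define the model and solve it. Section \ref{cross} treats the crossover. Section \ref{plat} treats the plateau and proves the general inequality. The thermal conductivity at Point J is derived in Sec.~\ref{ac}, and Sec.~\ref{concl} summarizes the results and their limits.

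\section{Background}\label{back}

\subsection{Theories of transport near jamming}

A variational argument explains the scale $\omega^*$ but says nothing quantitative about transport \cite{WNW}. Wyart applied effective medium theory to a diluted lattice and estimated $d$ as a sound speed times a scattering length \cite{Wyart}. He found $d\sim\Delta z^{7/2}/\omega^4$ at low frequency, an abrupt drop at $\omega^*$, and a plateau. DeGiuli \emph{et al.} added prestress and evaluated the Kubo formula from the long-distance form of the effective-medium Green function \cite{DeGiuli}. Their formula has two competing terms, as our Eq.~(\ref{exact}) does, but it is approximate and depends on a wave-number cutoff. Within the same theory, a distribution of stiffnesses leaves the exponents unchanged unless weak springs are abundant \cite{PNAS}.

Conyuh and Beltukov derived the density of states and the structure factor of a correlated Wishart ensemble \cite{Conyuh}. For equal spring constants our one-particle equation is the same as theirs, and our density of states is their result. The diffusivity, however, is a two-particle quantity, and it is that quantity which we compute exactly.

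\subsection{Related electronic problems}

The limit of many components per site is due to Wegner \cite{Wegner}. Neu and Speicher used it to obtain the conductivity for general on-site disorder \cite{Neu}. In our problem the disorder is in the springs, so the current operator is itself random.

The equations of a spring network can be put in a first-order form with chiral symmetry \cite{Chiral}. For Dirac fermions, certain kinds of chiral disorder leave the conductivity at zero energy unchanged \cite{Dirac}. This fact suggested the result of Sec.~\ref{general}.

\section{Methods and Model}\label{meth}

\subsection{The Kubo formula in first-order form}

Consider unstretched springs in a volume $V$, with $\cN$ displacement components $u$. Let $Qu$ be the spring extensions, and let $M$ and $K$ be the diagonal matrices of masses and stiffnesses. With $A=K^{1/2}QM^{-1/2}$, the dynamical matrix is $A^TA$. The vector $\Psi=(M^{1/2}\dot u,-iK^{1/2}Qu)$ obeys
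\begin{equation}
i\,\partial_t\Psi=\cH\Psi,\qquad \cH=\begin{pmatrix}0&A^T\\ A&0\end{pmatrix}.
\end{equation}
Each normal mode gives a pair of eigenvalues $\pm\omega_i$ of $\cH$, and each state of self stress gives a zero eigenvalue.

Let $X$ be the diagonal matrix of the first coordinates of the particles and of the spring midpoints. The energy is $|\Psi|^2/2$ and its current is $\Psi^\dagger v\Psi/2$, where $v=i[\cH,X]$. For $\zeta=\omega+i\eta$ and $G(\zeta)=(\cH-\zeta)^{-1}$, define
\begin{equation}
D(\zeta)=\frac{\tr\im G(\zeta)}{\pi\cN},\qquad
\Lambda(\zeta,\zeta')=\frac2V\tr\big[v\im G(\zeta)\,v\im G(\zeta')\big].
\label{defs}
\end{equation}
Here $D$ is the density of states, broadened by $\eta$. We call $\Lambda(\zeta)\equiv\Lambda(\zeta,\zeta)$ the spectral conductivity.

Between modes of equal frequency, $v_{ij}$ is the matrix element of $i[A^TA,X]/2\omega$. Hence $d(\omega_i)=\pi\sum_j|v_{ij}|^2\delta(\omega_i-\omega_j)$ is the diffusivity of Allen and Feldman \cite{Allen}. Taking $\eta\to0$ after $V\to\infty$,
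\begin{equation}
\Lambda(\omega)=2\pi\frac{\cN}{V}D(\omega)\,d(\omega),\qquad
\kappa(T)=\int_0^\infty\frac{d\omega}{2\pi}\,\Lambda(\omega)\,C(\omega,T),
\label{kappa}
\end{equation}
where $C$ is the heat capacity of one mode.

\subsection{Model}

Particles of unit mass occupy a simple cubic lattice of unit spacing. Each has a displacement $u_i$ with $n$ components. Every edge $ij$ carries $z/6$ springs, and spring $b$ has energy $\frac12k_b[\xi_b\cdot(u_i-u_j)]^2$. The directions $\xi_b$ are independent centered Gaussian vectors whose components have variance $1/n$. Maxwell counting gives $z_c=2n$, and we write
\begin{equation}
\delta=\frac{z-z_c}{z_c}\ge0,\qquad \alpha=\frac{z}{6n}=\frac{1+\delta}{3}.
\end{equation}
The case $n=3$, $z=6$ has the same counting as a packing at Point J.

We let $n\to\infty$ at fixed $\delta$, after $V\to\infty$ and before $\eta\to0$. The stiffnesses on each edge have an arbitrary limiting distribution on an interval $[k_-,k_+]$ with $k_->0$. Brackets denote averages over this distribution, and we choose units with $\langle1/k\rangle=1$. The symbol $\E$ denotes a disorder average.

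\subsection{Exact solution}\label{sol}

Write $\int_q$ for the average over the Brillouin zone. Set $B_l=2\sin(q_l/2)$ and $L=\sum_lB_l^2$. From now on a dot denotes $\partial/\partial q_1$, and $\dot B\equiv\dot B_1=\cos(q_1/2)$.

We show that the averaged resolvent is block diagonal, with particle block $R=-1/(\zeta+cL)$. Here $c=-\mu/\zeta$, and the effective stiffness $\mu(\zeta)$ satisfies
\begin{equation}
\mu=\alpha\Big\langle\frac{k}{1+kg}\Big\rangle,\qquad g=\frac13\int_q\frac{L}{\mu L-\zeta^2}.
\label{mu}
\end{equation}
The two-particle function $\Phi(\zeta,\zeta')=\lim\,(nV)^{-1}\E\tr[vG(\zeta)vG(\zeta')]$ is
\begin{equation}
\Phi=\int_q\Big[\dot B^2\,(cR'+c'R)+\tfrac14(c+c')^2\dot L^2RR'\Big],
\label{Phi}
\end{equation}
where primed quantities are evaluated at $\zeta'$.

The matrices $\cH$ and $v$ are made of jointly Gaussian rectangular blocks. We use the following standard theorem \cite{Block}. As the block size grows, the expected normalized trace of a product of such matrices converges to the sum of its non-crossing Wick pairings, and these limits are the moments of bounded operators. For real entries, the additional contraction of a block with itself rather than with its transpose is smaller by $1/n$.

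Each moment involves a finite neighborhood of one site, so the theorem applies to the infinite lattice. The limiting moments determine the positive measures that define $D$ and $\Lambda$. It therefore suffices to sum the pairings at large $|\zeta|,|\zeta'|$, where the resolvent series converge, and to continue analytically.

Let $G_k$ be the averaged diagonal element of $G$ on a spring of stiffness $k$. Contracting two factors $\cH$ around $G_k$ gives $\alpha\langle kG_k\rangle L$ on the particles. Contracting them around $R$ gives $k\int_qB_l^2R$ on a spring along direction $l$. By cubic symmetry the Dyson equations are
\begin{equation}
R=\frac{-1}{\zeta+cL},\qquad G_k=\frac{-1}{\zeta+\frac k3\int_qLR},\qquad c=\alpha\langle kG_k\rangle .
\label{dyson}
\end{equation}
These are equivalent to Eq.~(\ref{mu}).

The matrix $v$ is obtained from $\cH$ by replacing $B_l$ with $\dot B_l$. In $\tr[vGvG']$ there are two possibilities.

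(i) The two factors $v$ are contracted with each other. No contraction can then join $G$ to $G'$, so each is replaced by its average. This gives the first term of Eq.~(\ref{Phi}).

(ii) Each $v$ is contracted with an $\cH$ in one of the two resolvents. The stretch of resolvent between $v$ and its partner is averaged on its own. Summing over the two resolvents replaces $v$ by a nonrandom vertex $\tilde v$. On the springs, $\tilde v\propto\int_qB_1\dot B(R+R')=0$. On the particles, $\tilde v=-(c+c')B_1\dot B=-(c+c')\dot L/2$. The remaining contractions between $G$ and $G'$ form a ladder. Its first rung is proportional to $\int_qB_l^2\dot LRR'$, which vanishes because $\dot L$ is odd in $q_1$. Only $\int_q\tilde v^2RR'$ survives, and this is the second term of Eq.~(\ref{Phi}).

To reach real frequencies we need some bounds. Put $s=\zeta^2/\mu$, so that $cR=-1/(L-s)$. For $\eta>0$, Eq.~(\ref{dyson}) gives $\im R\ge L|R|^2\im c$ and $\im G_k\ge\frac k3|G_k|^2\int_qL\im R$. Insert both in $\im c=\alpha\langle k\im G_k\rangle>0$ and use $\alpha^2\langle k^2|G_k|^2\rangle\ge|c|^2$. The result is
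\begin{equation}
\int_q\frac{L^2}{|L-s|^2}\le3\alpha .
\label{apriori}
\end{equation}
It follows that $|3\mu g|\le\sqrt{3\alpha}$. This bounds $\mu$ when $|g|>1/(2k_+)$, and Eq.~(\ref{mu}) bounds it otherwise. Since $|s|^2\le2|L-s|^2+2L^2$, we also have
\begin{equation}
|c|\le\frac{\sup|\mu|}{|\zeta|},\qquad \int_q|R|^2\le\frac{2+6\alpha}{|\zeta|^2}.
\label{bounds}
\end{equation}

A bounded analytic function such as $\mu$ has a nonzero boundary value at almost every real $\omega$. The corresponding $s$ is nonzero. It cannot lie in $(0,12]$, where the integral in Eq.~(\ref{apriori}) diverges. We may therefore set $\eta=0$ in Eq.~(\ref{Phi}). Moreover, $G_k/\zeta$ is a diagonal element of $(AA^T-\zeta^2)^{-1}$ and $-1/s=c/\zeta$. Thus $\im s\ge0$ for $\zeta$ in the first quadrant, and $s<0$ for imaginary $\zeta$.

Equation (\ref{defs}) gives $\Lambda(\zeta,\zeta')=n\re[\Phi(\zeta,\bar\zeta')-\Phi(\zeta,\zeta')]$. At $\zeta=\zeta'=\omega$, the integrand of the difference has real part
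\[
4\dot B^2\im c\,\im R+\dot L^2\big[2(\im cR)^2-(\im c)^2|R|^2\big].
\]
Use $\im R=L|R|^2\im c$ and write $s=|s|e^{i\vartheta}$, so that $\im c=|c|\sin\vartheta$. We obtain
\begin{equation}
\Lambda(\omega)=2n\sin^2\!\vartheta\int_q\left[\frac{U}{|L-s|^2}+\frac{|s|^2\dot L^2}{|L-s|^4}\right],
\qquad D(\omega)=\frac{2\im[sF(s)]}{\pi\omega},
\label{exact}
\end{equation}
where
\[
U=2\dot B^2L-\tfrac12\dot L^2=2\dot B^2(B_2^2+B_3^2),\qquad F(s)=\int_q\frac1{L-s}.
\]
Equations (\ref{mu}) and (\ref{exact}) determine the diffusivity throughout the spectrum, at any coordination. The first term of $\Lambda$ describes hopping of energy between springs, and the second describes damped sound waves.

\section{The transport crossover}\label{cross}

One lattice constant enters the results, the Watson integral $W=F(0)=0.252731\ldots$ \cite{Watson}. Define
\begin{equation}
\omega^*=\frac{\delta}{\sqrt{12W}},\qquad D_0=\frac2\pi\sqrt{3W},\qquad d_0=\frac12\sqrt{\frac W3},\qquad \Lambda_0=2nW .
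\label{const}
\end{equation}
Let $x=\omega/\omega^*$ and $r=\sqrt{1-x^2}$. As $\delta\to0$ at fixed $x>0$,
\begin{equation}
\frac{\Lambda}{\Lambda_0}\longrightarrow
\begin{cases}\dfrac{4r}{3(1-r)},&x\le1,\\[3mm] 1-x^{-2},&x\ge1.\end{cases}
\label{scaling}
\end{equation}
This function contains neither $W$ nor the stiffness distribution. The diffusivity obeys
\begin{equation}
\frac d{d_0}\simeq
\begin{cases}\dfrac{16\pi(2W)^{3/2}}{3\sqrt\delta}\,\dfrac{r^2}{x(1-r)^{3/2}},&x<1,\\[3mm] \sqrt{1-x^{-2}},&x>1,\end{cases}
\label{dscal}
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one. In any fixed window of $x$ around $1$, the smallest diffusivity is
\begin{equation}
d_{\min}\simeq\frac32\Big(\frac{\delta}{18\pi^2W^3}\Big)^{1/6}d_0\approx1.26\,\delta^{1/6}d_0 .
\label{dmin}
\end{equation}
It is attained at a frequency $\omega_d$ with $\omega_d/\omega^*\to1$. The next three subsections derive these statements.

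\subsection{Effective stiffness at low frequency}

For $\im s\ge0$ the lattice Green function has the expansion $F=W+i\sqrt s/4\pi+O(|s|)$ \cite{Watson}. Set $\psi=\delta-sF(s)$. Equation (\ref{mu}) gives $3\mu g=1+sF$, and hence
\[
\psi=(1+\delta)\Big\langle\frac1{1+kg}\Big\rangle .
\]
For large $|g|$, both $\psi$ and $3\mu$ are power series in $1/g$ with real coefficients. Because $\langle1/k\rangle=1$, they have the same first term, $(1+\delta)/g$. Therefore
\begin{equation}
3\zeta^2=3\mu s=s\big[\psi+\psi^2f(\psi)\big],
\label{low}
\end{equation}
with $f$ analytic near zero and real on the real axis.

We must check that $s$ and $1/g$ are small on the physical branch. For imaginary $\zeta$ we have $g>0$ and $3\mu\ge k_-\psi\ge k_-|s|F(s)$. Thus $3|\zeta|^2\ge k_-s^2F(s)$, so $s\to0$ with $\zeta$. For small $\delta$ this makes $\psi$ small and $g$ large.

Now fix a small $\epsilon$, and move $\zeta$ through the first quadrant with $|\zeta|,\delta\ll\epsilon$. As long as $|s|\le\epsilon$ and $|1/g|\le\epsilon$, the series gives $|1/g|<\epsilon/2$. Also, $|s|=\epsilon$ would make the right side of Eq.~(\ref{low}) of order $\epsilon^2$, which is impossible. By continuity neither bound is ever reached. Hence Eq.~(\ref{low}) holds for all small $\zeta$, and $s\to0$ as $\zeta,\delta\to0$.

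The limit values of $s$ as $\zeta\to\omega>0$ form a connected set of roots of Eq.~(\ref{low}), away from $[0,12]$. These roots are isolated, so $s$ extends continuously to real frequency.

For bounded $x=\zeta/\omega^*$, the variable $t=Ws/\delta$ satisfies $4t(1-t)=x^2+o(1)$. The root that is negative for imaginary $x$ is
\[
t=\tfrac12\big(1-\sqrt{1-x^2}\big)+o(1).
\]
Continuity selects it throughout the quadrant, because the two roots meet only at $x=1$. For real $x$ this gives
\begin{equation}
\begin{array}{lll}
|s|\simeq\delta(1-r)/2W,\quad&\vartheta\to0,&x\le1,\\[1mm]
|s|\simeq\delta x/2W,&\cos\vartheta\to1/x,\quad&x\ge1.
\end{array}
\label{root}
\end{equation}
To find the small angle, take the imaginary part of Eq.~(\ref{low}) at real $\omega$. For $|s|=O(\delta)$ it reads
\begin{equation}
\sin\vartheta\,\big[\delta-2W|s|\cos\vartheta+O(\delta|s|)\big]
=\frac{|s|^{3/2}}{4\pi}\Big[\cos\frac{5\vartheta}2+O(\delta^{1/2})\Big].
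\label{angle}
\end{equation}
Thus $\vartheta\simeq|s|^{3/2}/(4\pi\delta r)$ for $x<1$, and $\vartheta/\delta^{1/2}\to\infty$ for $x=1$.

\subsection{Hopping and sound}

Integration by parts gives $\int_q\dot L^2/L^2=\int_q\ddot L/L=\int_q2\cos q_1/L$. Since $2\dot B^2=1+\cos q_1$,
\begin{equation}
\int_q\frac U{L^2}=\int_q\frac{1+\cos q_1}{L}-\int_q\frac{\cos q_1}{L}=W .
\label{watson}
\end{equation}
We have $0\le U\le2L$, and the density of values of $L$ near zero is $\sqrt L/4\pi^2$. Splitting the integral at $L=2|s|$ then gives
\[
\int_q\frac U{|L-s|^2}=W+O\big(|s|^{1/2}/\sin\vartheta\big).
\]
In the second term of Eq.~(\ref{exact}), the weight $\dot L^2$ has density $L^{3/2}/3\pi^2$ at small $L$. Including its factor $\sin^2\vartheta$, this term is $O(|s|^{1/2}/\sin\vartheta)$ at all angles. For $\vartheta\to0$ it is dominated by the peak at $L=|s|$:
\[
\frac{|s|^{3/2}}{3\pi^2}\int_{-\infty}^{\infty}\frac{|s|^2\vartheta^2\,dy}{(y^2+|s|^2\vartheta^2)^2}=\frac{|s|^{1/2}}{6\pi\vartheta}.
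\]
For the density of states, Eq.~(\ref{low}) gives $\im(sF)=-\im\psi\simeq-3\im\mu=3\omega^2\sin\vartheta/|s|$. Altogether, uniformly in $0<\vartheta\le2\pi/3$,
\begin{equation}
\frac\Lambda{\Lambda_0}\simeq\sin^2\!\vartheta+\frac{|s|^{1/2}}{6\pi W\sin\vartheta},\qquad
\frac D{D_0}\simeq\sqrt{\frac3W}\,\frac{\omega}{|s|}\sin\vartheta .
\label{uniform}
\end{equation}

Hopping dominates for $x>1$ and sound dominates for $x<1$. Substituting Eqs.~(\ref{root}) and (\ref{angle}), and using $d/d_0=(\Lambda/\Lambda_0)/(D/D_0)$, gives Eqs.~(\ref{scaling}) and (\ref{dscal}).

At fixed small $\delta>0$ and $\omega\to0$, the same equations give $|s|\sim\omega^2/\delta$ and $\vartheta\sim|s|^{3/2}/\delta$. Hence $\Lambda\sim n\delta^2/\omega^2$ and $d\sim\delta^{7/2}/\omega^4$, which confirms the Rayleigh scaling of Ref.~\cite{Wyart}.

\subsection{Minimum at the onset of the excess modes}

By Eq.~(\ref{dscal}), $d$ can tend to zero only if $x\to1$. In that case $|s|\simeq\delta/2W$ and $\vartheta\to0$, and Eq.~(\ref{uniform}) becomes
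\begin{equation}
\frac d{d_0}\simeq\vartheta+\frac{(\delta/2W)^{1/2}}{6\pi W\vartheta^2}.
\end{equation}
The right side is smallest at $\vartheta=(\delta/18\pi^2W^3)^{1/6}$, where it equals $3\vartheta/2$. The angle is continuous in $\omega$, of order $\delta^{1/2}$ below $\omega^*$, and of order one above it. It therefore passes through this value, which proves Eq.~(\ref{dmin}).

The transport crossover thus coincides with the onset of the excess modes, including the prefactor. Above it, $d/d_0$ and $D/D_0$ are the same function of $x$. The plateau is not a lower bound on the diffusivity, however, and the smoothness assumed in Ref.~\cite{Vitelli} fails in this model as $\delta\to0$. Because the exponent $1/6$ is so small, the minimum would be hard to see at the coordinations simulated there.

\section{The diffusivity plateau}\label{plat}

\subsection{Height of the plateau}\label{height}

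At $\delta=0$, Eq.~(\ref{low}) gives $s\simeq i\zeta\sqrt{3/W}$, so $c\to ic_0$ with $c_0=\sqrt{W/3}$. The symmetry $c(-\bar\zeta)=-\overline{c(\zeta)}$ extends this limit to the whole upper half plane. Thus $R\to i/(c_0L)$, and $|R|\le{\rm const}/L$ for small $\zeta$.

Both $1/L$ and $\dot L^2/L^2$ are integrable, so dominated convergence applies to Eq.~(\ref{Phi}). It gives
\[
\Phi(\zeta,\bar\zeta')\to2\int_q\frac{\dot B^2}L,\qquad
\Phi(\zeta,\zeta')\to-2\int_q\frac{\dot B^2}L+\int_q\frac{\dot L^2}{L^2}.
\]
With Eq.~(\ref{watson}) we conclude that
\begin{equation}
\Lambda(\zeta,\zeta')\to\Lambda_0=2nW
\label{flat}
\end{equation}
as $\zeta,\zeta'\to0$ in any manner in the upper half plane. Equation (\ref{exact}) gives $D(\omega)\to D_0$, and so $d(\omega)\to d_0$.

Restoring the mass $m$ and the lattice spacing $\ell$,
\begin{equation}
d_0=\frac\pi{12}\,\frac{\ell^2}{m\langle1/k\rangle}\,D_0,\qquad D_0d_0=\frac{W\ell^2}{\pi}.
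\end{equation}
The first relation agrees with the estimate of Ref.~\cite{Vitelli} once conventions are matched: their density of states is per particle, and their displayed Kubo prefactor is four times ours. It also identifies the relevant stiffness as the harmonic mean. The second relation shows that masses and stiffnesses cancel from the conductivity. Note that $d_0$ is exactly half of $c_0$, the diffusion coefficient of displacements found in Ref.~\cite{Conyuh}.

\subsection{Random masses and stiffnesses in an arbitrary network}\label{general}

This cancellation does not rely on the limit $n\to\infty$ or on the lattice. Take any finite network of unstretched springs, in any dimension, with open boundaries so that $X$ is defined. Let $G$, $D$ and $\Lambda$ refer to this network with unit masses and stiffnesses.

Call each particle or spring an element $a$, with projector $P_a$. Let $\|\cdot\|$ be the Hilbert--Schmidt norm and $Y=[X,G]=-G[X,\cH]G$. Then Eq.~(\ref{defs}) becomes
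\begin{equation}
\Lambda=\frac{2\eta^2}V\|Y\|^2,\qquad D=\frac{\eta}{\pi\cN}\|G\|^2 .
\label{norms}
\end{equation}
The number $p_a=\eta^2\|P_aG\|^2$ is the weight on element $a$ of the modes lying within about $\eta$ of $\omega$. Define two averages of it,
\begin{equation}
p_D=\frac{\sum_ap_a^2}{\sum_ap_a},\qquad p_\Lambda=\frac{\sum_ap_a\|P_aY\|^2}{\|Y\|^2}.
\end{equation}

Now give each particle a mass $w_a$ and each spring a compliance $1/k_a=w_a$. Let the $w_a$ be independent, with mean one and values in $[w_-,w_+]$. The contrast $\chi=w_+/w_-$ is arbitrary. We claim that, for every $\omega$ and every $\eta>0$,
\begin{equation}
\left|\sqrt{\frac{\E\Lambda_w}{\Lambda}}-1\right|\le2\chi^4\frac{|\zeta|^3}{\eta^3}\sqrt{p_\Lambda},\qquad
\left|\sqrt{\frac{\E D_w}{D}}-1\right|\le2\chi^3\frac{|\zeta|^2}{\eta^2}\sqrt{p_D}.
\label{ineq}
\end{equation}

To prove this, put $w=\sum_aw_aP_a=1+\phi$. The new network has $\cH_w=w^{-1/2}\cH w^{-1/2}$. Its resolvent is $w^{1/2}\hat Gw^{1/2}$, where $\hat G=(\cH-\zeta w)^{-1}$. The resolvent identity gives
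\[
\hat G=ZG=GZ^T,\qquad Z=1+\zeta\hat G\phi=1+\zeta ZG\phi .
\]
The operator norm of $\hat G$ is at most $1/(\eta w_-)$, so that of $Z$ is at most $\chi|\zeta|/\eta$. Since $w$ commutes with $X$, we have $[X,\hat G]=-\hat G[X,\cH]\hat G=ZYZ^T$. Therefore
\[
[X,\hat G]-Y=\zeta ZG\phi YZ^T+\zeta Y\phi GZ^T,\qquad \hat G-G=\zeta ZG\phi G .
\]
Using $G^T=G$, $Y^T=-Y$ and $w_+\le\chi$,
\begin{align}
\big\|w^{1/2}([X,\hat G]-Y)w^{1/2}\big\|&\le2\chi^3\frac{|\zeta|^3}{\eta^2}\,\|G\phi Y\|,\nonumber\\
\big\|w^{1/2}(\hat G-G)w^{1/2}\big\|&\le\chi^2\frac{|\zeta|^2}{\eta}\,\|G\phi G\| .
\label{determ}
\end{align}

The $\phi_a$ are independent and centered, with $|\phi_a|\le\chi$. Cross terms therefore vanish on averaging, and
\begin{equation}
\E\|G\phi Y\|^2\le\chi^2\sum_a\|GP_a\|^2\|P_aY\|^2=\frac{\chi^2p_\Lambda}{\eta^2}\|Y\|^2 .
\label{average}
\end{equation}
Because $P_aYP_a=0$, independence also gives $\E\|w^{1/2}Yw^{1/2}\|^2=\|Y\|^2$. The triangle inequality for the norm $(\E\|\cdot\|^2)^{1/2}$ now yields the first bound in Eq.~(\ref{ineq}).

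For the second bound, the same steps give $\E\|G\phi G\|^2\le\chi^2p_D\|G\|^2/\eta^2$. This time the diagonal blocks do not vanish:
\[
0\le\E\|w^{1/2}Gw^{1/2}\|^2-\|G\|^2\le\chi^2\sum_a\|P_aGP_a\|^2 .
\]
Odd powers of $\cH$ have no diagonal blocks, so $P_aGP_a=P_a\zeta(\cH^2-\zeta^2)^{-1}P_a$. For $y\ge0$,
\[
\im\frac{\zeta}{y-\zeta^2}=\frac{\eta\,(y+|\zeta|^2)}{|y-\zeta^2|^2}\ge\frac{\eta}{|\zeta|}\left|\frac{\zeta}{y-\zeta^2}\right| .
\]
Hence $\|P_aGP_a\|\le(|\zeta|/\eta)\tr P_a\im G=|\zeta|p_a/\eta^2$. The diagonal blocks thus change the norm by a relative amount of at most $\chi(|\zeta|/\eta)\sqrt{p_D}$. Adding this to the contribution of Eq.~(\ref{determ}) completes the proof.

\subsection{Consequences near the isostatic point}

The inequalities are useful when the weights $p_a$ are small, and their sum is $\pi\cN\eta D(\zeta)$. In an ordinary solid the states of self stress keep the mean weight of order one when $\eta\sim\omega$. In a large rigid network these states contribute at most $\cN\Delta z/z_c$ to the sum. If the density of vibrational modes is bounded, the mean weight is therefore $O(\eta+\Delta z)$.

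We say that the modes are extended if $p_D$ and $p_\Lambda$ are also of this order. This is a property of the network with unit masses and stiffnesses alone. When it holds, both errors in Eq.~(\ref{ineq}) vanish as $\omega,\Delta z\to0$ at any fixed resolution $\eta/\omega$. At Point J they vanish even for $\omega^{6/5}\ll\eta\ll\omega$.

Uniform changes of the masses or stiffnesses simply rescale $\cH$. For general mean values, and at these resolutions, we thus obtain
\begin{equation}
\E D_w(\omega)\simeq\tau D(\tau\omega),\qquad \E\Lambda_w(\omega)\simeq\Lambda(\tau\omega),\qquad
\tau=\sqrt{\E[m]\;\E[1/k]} .
\label{rescale}
\end{equation}
The plateau height $d_0$ and the frequencies $\omega^*$ and $\omega_d$ are all divided by $\tau$. The product $D_0d_0$, the ratio $\omega_d/\omega^*$ and the shape of the crossover depend only on the contact geometry. This extends the dimensional analysis of Ref.~\cite{Vitelli}, which uses a single typical stiffness, to independent disorder of any finite contrast.

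\section{DC and AC thermal conductivity at Point J}\label{ac}

We return to the solvable model. For small $\delta>0$ the law $\Lambda\sim\omega^{-2}$ makes $\kappa$ infinite. For $\delta=0$, Eq.~(\ref{bounds}) and Sec.~\ref{height} bound $|c|$, $\int_q|R|$ and $\int_q\dot L^2|R|^2$ at all $\zeta$. Hence $\Lambda(\zeta,\zeta')$ is bounded. The spectrum is bounded too, so $\kappa(T)$ is finite at every temperature.

As the temperature $T$ and the driving frequency $\Omega$ tend to zero at fixed ratio,
\begin{equation}
\re\kappa(T,\Omega)\simeq\frac{2Wn}{\ell}\,g_Q\left[1+\Big(\frac{\hbar\Omega}{2\pi k_BT}\Big)^2\right],\qquad g_Q=\frac{\pi^2k_B^2T}{3h},
\label{final}
\end{equation}
where $g_Q$ is the quantum of thermal conductance \cite{Rego}.

To derive this, expand $\Psi$ in eigenvectors of $\cH$ with amplitudes $\sqrt{\hbar|\omega_j|}\,\hat b_j$, where $\hat b_{-j}=\hat b_j^\dagger$. The current becomes $\frac\hbar2\sum_{ij}\sqrt{|\omega_i\omega_j|}\,v_{ij}\hat b_i^\dagger\hat b_j$. With $n_B$ the Bose function, linear response gives
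\begin{equation}
\re\kappa=\frac{\hbar}{4\pi T\Omega}\int_{-\infty}^\infty d\omega\,\Lambda(\omega,\omega+\Omega)\,\omega(\omega+\Omega)\big[n_B(\omega)-n_B(\omega+\Omega)\big].
\label{ackubo}
\end{equation}
This reduces to Eq.~(\ref{kappa}) as $\Omega\to0$.

The weight multiplying $\Lambda$ is positive and decays exponentially beyond $|\omega|\sim\Omega+k_BT/\hbar$. By Eq.~(\ref{flat}) and dominated convergence, we may replace $\Lambda$ by $\Lambda_0$. Write $n_B(\omega)={\rm sgn}(\omega)\,n_B(|\omega|)-\theta(-\omega)$. The first part contributes
\[
4\Omega\int_0^\infty\omega\,n_B(\omega)\,d\omega=\frac{2\pi^2}{3}\Big(\frac{k_BT}{\hbar}\Big)^2\Omega
\]
to the integral, and the step function contributes $\Omega^3/6$. This gives Eq.~(\ref{final}).

There are $n/3$ springs on each edge, so at $\Omega=0$ each spring acts as a conductor of $6W\approx1.52$ quanta. The bracket in Eq.~(\ref{final}) is the one known for a single ballistic channel \cite{Portugal}, although the present solid is diffusive.

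Reference \cite{Vitelli} estimated that $\kappa$ decreases linearly with $\Omega$. That calculation keeps only transitions between modes of positive frequency. In Eq.~(\ref{ackubo}) the range $-\Omega<\omega<0$ adds the creation of pairs of quanta. In the present model this cancels the linear term and leaves a quadratic increase.

\section{Conclusion}\label{concl}

In a solvable three-dimensional network we have derived the Rayleigh regime, the diffusivity plateau and the finite conductivity at Point J from the Kubo formula, with no assumption about the modes. The solution fixes their amplitudes and gives the parameter-free crossover function of Eq.~(\ref{scaling}), the minimum of Eq.~(\ref{dmin}) and the AC law of Eq.~(\ref{final}). For an arbitrary network, Eq.~(\ref{ineq}) bounds the effect of disorder in the masses and stiffnesses. Near isostaticity, and for extended modes, that disorder only changes the unit of time.

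These results have definite limits. The solvable model has $n\to\infty$ and a single sound speed, and it contains no localized or quasilocalized modes. The general inequality has no such restriction, but it concerns a finite frequency resolution, and it does not prove that the modes of sphere packings are extended. It also requires bounded, independent weights, so Hertzian contacts are not covered. Prestress is omitted throughout.

Two predictions can be tested on unstressed packings. Assigning independent random stiffnesses to the contacts should move $D_0$ and $d_0$ in opposite directions, according to Eq.~(\ref{rescale}), and leave their product unchanged. If the solvable model is representative, the spectral conductivity of large packings should also develop a minimum at $\omega^*$ that deepens as $\Delta z\to0$.

\end{document}
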